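\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Constant scalar curvature in de Sitter spacetimes]{Closed hypersurfaces of constant scalar curvature in de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the constants that occur as the scalar curvature of a closed spacelike hypersurface in a non-elementary, spatially compact, maximal globally hyperbolic de Sitter spacetime of dimension at least four. No barriers are assumed. Every negative value occurs exactly once, and these hypersurfaces foliate the spacetime if and only if the Yamabe invariant of its conformal boundary is non-positive. Otherwise the values fill an interval $(-\infty,c^*]$ with $c^*>0$, and each value in $(0,c^*)$ occurs at least twice.
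\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $N$ be a globally hyperbolic Lorentzian manifold of dimension $n+1$ with compact Cauchy hypersurfaces. A \emph{slice} is a smooth, closed, connected, embedded spacelike hypersurface $M\subset N$. Every slice is a Cauchy hypersurface \cite{BILY}. Which functions, and in particular which constants, are scalar curvatures of slices? If $H_2$ is the second elementary symmetric polynomial of the principal curvatures, the Gau{\ss} equation reads
\begin{equation}\label{gauss0}
R=-2H_2+\bar R+2\bar R_{\alpha\beta}\nu^\alpha\nu^\beta ,
\end{equation}
so the problem is fully nonlinear.

Gerhardt \cite{Ge} solved it by elliptic regularization, and Enz \cite{En} by a curvature flow. Both assume a strictly convex function and two barriers. One of the barriers must already have scalar curvature below the prescribed value, and it is not clear when such a slice exists. The natural aim is a theorem without barriers, and from it a canonical time function whose levels have constant scalar curvature.

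This has been studied in spacetimes of constant curvature, where the mean curvature analogue is due to Andersson, Barbot, B\'eguin and Zeghib \cite{ABBZ}. For $n=2$ the foliations were found by Labourie \cite{La} and by Barbot, B\'eguin and Zeghib \cite{BBZ}. Flat spacetimes were treated by Smith \cite{Sm2} for $n=3$ and by Bayard and Seppi \cite{BS} for all $n$. In anti-de Sitter space Bayard \cite{Ba} has solved a Dirichlet problem.

For a positive cosmological constant and $n\ge3$ we know of the following. If $n=3$, then $H_2$ is a special Lagrangian curvature, and the convex hypersurfaces that Smith \cite{Sm1} constructed in hyperbolic ends are dual to slices of constant negative scalar curvature. Thus, for $n=3$, the existence of the slices in Theorem~\ref{T1}(i) below is essentially due to him. This relation is lost for $n\ge4$. Spruck and Xiao \cite{SX} found non-compact convex solutions in de Sitter space with smooth asymptotic boundary. In the Riemannian analogue, Mazzeo and Pacard \cite{MP} related constant curvature foliations near infinity to the Yamabe problem.

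We treat the de Sitter case in all dimensions and for both signs of $R$. From now on $n\ge3$, and $N$ is maximal globally hyperbolic and spatially compact, with constant curvature $1$. Then \eqref{gauss0} becomes
\begin{equation}\label{gauss}
R=n(n-1)-2H_2 .
\end{equation}
By Scannell's theorem \cite{Sc}, after reversing time if necessary, $N$ is the spacetime associated with a closed conformally flat $n$-manifold $S$, its future conformal boundary, and every such $S$ occurs. We call $N$ and $S$ \emph{elementary} if the universal cover of $S$ is conformally $\Sp^n$ with at most two points removed. Let $Y$ be the Yamabe invariant of the conformal class of $S$. We only use that this class contains a metric whose scalar curvature has the sign of $Y$ everywhere. Finally, set
\begin{equation}
c^*=\sup_M\,\min_M R ,
\end{equation}
where the supremum is taken over all slices.

\begin{thm}\label{T1}
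Let $N$ be non-elementary.
\begin{enumerate}
\item[(i)] For every $c<0$ there is exactly one slice $M_c$ with $R=c$. These slices smoothly foliate an open set $N_-$. They move to the future as $c$ increases, and they tend to the initial singularity as $c\to-\infty$.
\item[(ii)] If $Y\le0$, then $N_-=N$ and $c^*=0$, and no slice has $R\ge0$ everywhere.
\item[(iii)] If $Y>0$, there is exactly one slice $M_0$ with $R=0$. The foliation extends smoothly across $M_0$, and $N_-=I^-(M_0)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
Let $N$ be non-elementary and $Y>0$. Then $0<c^*<n(n-1)$, and a slice with $R=c$ exists if and only if $c\le c^*$. For $0<c<c^*$ there are at least two such slices. For every $c_0>0$, the slices of constant scalar curvature $\ge c_0$ form a compact set in the $C^\infty$ topology.
\end{thm}

\begin{thm}\label{T3}
Let $N$ be non-elementary and let $f\in C^\infty(N)$ be bounded, with $\sup f<c^*$. Then there is a slice with $R=f$.
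\end{thm}

\begin{rem}
The elementary spacetimes have to be excluded. They are foliated by locally homogeneous slices with $R\ge0$. Comparison with these leaves, as in Lemma~\ref{touch}, shows that they contain no slice with $R<0$.
\end{rem}

\begin{rem}
Let $S$ be the product of a closed hyperbolic $p$-manifold with $\Sp^q$, where $p,q\ge2$. Then $N$ has the metric $-dt^2+\sinh^2t\,g_{\mathbb H^p}+\cosh^2t\,g_{\Sp^q}$, and the levels of $t$ have
\[
R=\frac{q(q-1)}{\cosh^2t}-\frac{p(p-1)}{\sinh^2t}.
\]
Here $Y$ has the sign of $q-p$. For $q>p$ we get $c^*=(\sqrt{q(q-1)}-\sqrt{p(p-1)})^2$, and each $c\in(0,c^*)$ is attained on two levels. In general we do not determine the exact number of solutions for $c>0$.
\end{rem}

The main point is Theorem~\ref{height}: a lower bound for $R$ keeps a slice away from the initial singularity. The levels of the cosmological time, which serve as barriers in \cite{ABBZ}, cannot be used for this, since their scalar curvature may be positive on open sets arbitrarily close to the singularity. We show instead that any contact with the singularity spreads over a totally geodesic sphere of codimension two, which makes $N$ elementary. The local comparison behind this adapts an idea of Mooney \cite{Mo}. For $c>0$ we must also keep the slices away from conformal infinity. We do so by a spacetime version of the reflection argument used by Schoen \cite{Sch} and by Li and Li \cite{LL} for Yamabe type equations.

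\section{Notations and preliminary results}

De Sitter space is $\dS=\{X\in\R^{n+1,1}:\spd XX=1\}$, with metric $\bar g$, and $\Sp^n$ is the set of future directed null rays. We identify $X\in\dS$ with the open round ball
\[
B_X=\{[\xi]\in\Sp^n:\spd X\xi>0\}.
\]
We have $X'\in I^+(X)$ if and only if $\bar B_{X'}\subset B_X$, and then the Lorentzian distance satisfies $\cosh d(X,X')=\spd X{X'}$. The restriction $\ell$ of a linear form to $\dS$ satisfies $\bar\nabla^2\ell=-\ell\bar g$.

For a spacelike hypersurface, $g$ is the induced metric, $\nu$ is the \emph{future} directed unit normal, and $h(V,W)=\spd{\bar\nabla_V\nu}W$. The eigenvalues of $h$ are denoted by $\ka_i$. This is the time reverse of the convention in \cite{Ge,En}.

We write $N=\R\times S$ with timelike $\R$-lines, so that slices are graphs over $S$. A closed immersed spacelike hypersurface projects to $S$ as a covering. Hence it is a slice if the immersion induces an isomorphism of fundamental groups.

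We now recall the construction of $N$, see \cite{Sc,ABBZ}. Let $\dev:\tilde S\to\Sp^n$ be the developing map. A \emph{ball} is an open set $B\subset\tilde S$ that $\dev$ maps bijectively onto an open round ball. A point of $\partial\dev(B)$ is an \emph{ideal point} of $B$ if $(\dev|_B)^{-1}$ has no limit there. The universal cover $\tilde N$ of $N$ is the set of balls without ideal points, with the metric pulled back by $B\mapsto\dev(B)\in\dS$, and $N=\tilde N/\pi_1(S)$.

Two continuous sections of $\dev$ over a connected set coincide if they agree at one point.

\begin{lem}\label{section}
If $\dev$ has a continuous section over the complement of a set $E$ with at most two points, then $S$ is elementary.
\end{lem}

\begin{proof}
The set $\dev^{-1}(E)$ is discrete, so its complement is connected. The image of the section is open and closed in this complement, hence equal to it. As $\dev$ is an open map, it is injective.
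\end{proof}

In the rest of the paper $S$ is non-elementary. The next three lemmata are essentially known \cite{KP,Sc,ABBZ,Ep}. We prove them in the form in which we need them.

\begin{lem}\label{chart}
Let $p\in\tilde S$, and choose stereographic coordinates with $\dev(p)=\infty$. There are a compact set $\Lambda_p\subset\R^n$ with at least two points and a continuous section $s_p$ of $\dev$ over $\Sp^n\setminus\Lambda_p$ such that the balls containing $p$ are exactly the sets
\[
s_p(\{\xi:|\xi-y|>r\}),\qquad r\ge\rho_p(y):=\max_{\xi\in\Lambda_p}|y-\xi| .
\]
The ideal points of such a ball are the points $\xi\in\Lambda_p$ with $|\xi-y|=r$.
\end{lem}

\begin{proof}
The images of two balls containing $p$ have connected intersection. So the inverses of $\dev$ on all these balls fit together to a section $s_p$. Let $\Lambda_p$ be the complement of its domain. By Lemma~\ref{section} it has at least two points.

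Points outside $\Lambda_p$ are not ideal. Conversely, let $\xi\in\partial\dev(B)$ be a point that is not ideal, where $p\in B$. Take a smaller round ball inside $\dev(B)$ that contains $\infty$ and touches $\partial\dev(B)$ only at $\xi$. The inverse of $\dev$ extends to its closure, and therefore to a slightly larger ball. Hence $\xi\notin\Lambda_p$.
\end{proof}

The points of $\tilde N$ that contain $p$ form an open past set, which we call the \emph{chart of $p$}. It is the region $\{r>\rho_p(y)\}$ of the half-space
\begin{equation}\label{half}
\R^n\times(0,\infty)\subset\dS,\qquad \bar g=r^{-2}(|dy|^2-dr^2).
\end{equation}
Here $r$ increases to the future, and
\begin{equation}\label{prod}
\spd{(y,r)}{(y',r')}=\frac{r^2+r'^2-|y-y'|^2}{2rr'} .
\end{equation}
The function $\rho_p$ is convex, positive, proper and $1$-Lipschitz. The vertical lines of the chart are inextendible timelike geodesics of $\tilde N$. Thus the lift $\tilde M$ of a slice meets the chart in the graph of a function
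\begin{equation}\label{graph}
u\in C^\infty(\R^n),\qquad u>\rho_p,\qquad |Du|<1 .
\end{equation}

\begin{lem}\label{infinity}
Let $\gamma$ be a metric in the conformal class of $S$. There are embeddings $X_t:S\to N$, $t\ge t_0$, onto slices $S_t$ such that $\partial_tX_t=\nu$. As $t\to\infty$, we have $e^{-2t}g\to\gamma$ smoothly and $\ka_i\to1$ uniformly. Moreover, the lifted balls $X_t(p)$ shrink to $p$, locally uniformly in $p\in\tilde S$.
\end{lem}

\begin{proof}
Lift $\dev$ to the map $\xi$ into the future light cone that induces the metric $\gamma$. Let $\eta$ be the null vector with $\spd\eta\xi=1$ and $\spd\eta{d\xi}=0$. Both maps are equivariant, and $d\eta=d\xi\circ P$ for a symmetric tensor $P$ on $S$. Put $X_t=e^t\xi+\frac12e^{-t}\eta$.

For large $t$ this is a small round ball containing $\dev(p)$, so it lifts to a point of $\tilde N$. We have $dX_t=d\xi\circ(e^t+\frac12e^{-t}P)$, and $\partial_tX_t$ is a future directed unit normal. The assertions follow.
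\end{proof}

The \emph{cosmological time} $\tau(X)$ is the supremum of the lengths of past directed causal curves from $X$. A \emph{foot point} of $X\in\tilde N$ is a ball $Z$ containing the ball $X$ such that $d(Z,X)=\tau(X)$, where $d$ is measured in $\dS$. The ball $Z$ is allowed to have ideal points.

\begin{lem}\label{tau}
\begin{enumerate}
\item[(i)] The function $\tau$ is finite and continuous, and its levels are Cauchy hypersurfaces. The sets $\{a\le\tau\le b\}\subset N$, $0<a<b$, are compact. The slices $S_t$ cover the future of $S_{t_0}$.
\item[(ii)] Every $X$ has a foot point. Every foot point $Z$ has at least two ideal points, and $\tau=d(Z,\cdot)$ along the geodesic ray from $Z$ through $X$.
\item[(iii)] Near $X$ there are smooth functions $\tau^-\le\tau\le\tau^+$, with equality at $X$ and with unit timelike gradients. Their levels are umbilic, with principal curvatures $\coth\tau^-$ and $\tanh\tau^+$ respectively, and $\sinh\tau^+$ is the restriction of a linear form.
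\end{enumerate}
\end{lem}

\begin{proof}
In a chart, $\cosh\tau(y,r)$ is the maximum of \eqref{prod} over the compact set $\{(y',r'):\rho_p(y')\le r'\le r\}$. So foot points exist, and $\tau$ is continuous and tends to $0$ at the graph of $\rho_p$. It therefore tends to $0$ along past inextendible timelike curves. Since $\tau\ge t-t_0$ on $S_t$, it tends to $\infty$ along future inextendible ones. This gives (i).

Let $Z$ be a foot point of $X$. The ray from $Z$ through $X$ consists of balls shrinking to a point $p$. In the chart of $p$ it is a vertical line $\{y=y_0\}$, and $Z=(y_0,r_0)$ with $r_0=\rho_p(y_0)$.

The point $y_0$ minimizes $\rho_p$. Otherwise $\rho_p$ would decrease linearly in some direction, and moving $Z$ that way would increase \eqref{prod} to first order. Hence $y_0$ lies in the convex hull of the ideal points of $Z$. There are thus at least two of them, and
\[
\rho_p(y)^2\ge r_0^2+|y-y_0|^2\qquad\text{for all }y .
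\]
Define $\tau^-=d(Z,\cdot)$, and define $\tau^+$ by
\[
\sinh\tau^+=\frac{r^2-r_0^2-|y-y_0|^2}{2rr_0}.
\]
The right-hand side is a linear form, and $\tau^+$ is the signed distance from a totally geodesic spacelike sphere. It is positive in the chart, so $\tau^-\le\tau\le\tau^+$. On the ray both bounds equal $\log(r/r_0)$. This proves (ii) and (iii).
\end{proof}

\section{Curvature functions}

Let $H_k$ be the $k$-th elementary symmetric polynomial of $(\ka_i)$. We write $H=H_1$ and $F=H_2$, so that
\[
F_i=\frac{\partial F}{\partial\ka_i}=H-\ka_i,\qquad F^{ij}=Hg^{ij}-h^{ij}.
\]
The set $\{F>0\}$ has the two components $\pm\Gamma_2$, where $\Gamma_2=\{H>0,\ F>0\}$. A hypersurface is \emph{admissible} where $(\ka_i)\in\Gamma_2$. The symmetric matrices with eigenvalues in $\Gamma_2$ form a convex cone that contains the positive definite ones, and $F_i>0$ there.

Newton's inequalities give, in $\Gamma_2$,
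\begin{equation}\label{newton}
H^2\ge\frac{2n}{n-1}F,\qquad D:=\frac{n-2}n HF-3H_3\ge0 ,
\end{equation}
and $D=0$ only if all $\ka_i$ are equal. In particular, by \eqref{gauss},
\begin{equation}\label{Hn}
H\ge n\qquad\text{at admissible points with }R\le0 .
\end{equation}

\begin{lem}\label{touch}
Suppose $M$ touches $M'$ from the future at a point where $M'$ is admissible. Then $M$ is admissible there and $R_M\le R_{M'}$.
\end{lem}

\begin{proof}
At that point $h_M\ge h_{M'}$.
\end{proof}

\begin{lem}\label{extrema}
Let $M$ be a slice. At a minimum of $\tau|_M$ it is admissible and
\begin{equation}\label{taumin}
R\le n(n-1)\cosh^{-2}\tau .
\end{equation}
If $R<n(n-1)$ everywhere, then $M$ is admissible, and at a maximum of $\tau|_M$
\begin{equation}\label{taumax}
R\ge-n(n-1)\sinh^{-2}\tau .
\end{equation}
\end{lem}

\begin{proof}
At a minimum, $M$ touches a level of $\tau^+$ from the future. If $R<n(n-1)$, then $F>0$, and admissibility spreads over $M$ by connectedness. At a maximum, a level of $\tau^-$ touches $M$ from the future. In both cases we apply Lemma~\ref{touch}.
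\end{proof}

In particular, every slice of constant scalar curvature is admissible.

\section{The evolution problem}

Let a spacelike hypersurface move with velocity $\phi\nu$. Then
\[
\dot g_{ij}=2\phi h_{ij},\qquad \dot h_i^j=\nabla_i\nabla^j\phi+\phi(\delta_i^j-h_i^kh_k^j).
\]
Using $\sum F_i\ka_i^2=HF-3H_3$ and $\sum F_i=(n-1)H$, we obtain
\begin{equation}\label{lin}
\dot R=L\phi:=-2F^{ij}\phi_{ij}+q\phi,\qquad q=2D-\tfrac2nHR .
\end{equation}
For parallel hypersurfaces we have $\phi=1$. Their volume element $J$ satisfies $\dot J=HJ$, and so
\begin{equation}\label{mono}
\frac d{dt}\bigl(J^{2/n}R\bigr)=2J^{2/n}D\ge0\qquad\text{at admissible points.}
\end{equation}

The following comparison lemma uses a longest geodesic between two slices, as Brill and Flaherty \cite{BF} did for the mean curvature.

\begin{lem}\label{schwarz}
Let $M$ and $M'$ be slices with $R_{M'}\le0$, and suppose that $M'$ meets $I^+(M)$. Let $t=d(M,M')>0$. Then there are $x\in M$ and $x'\in M'$ with
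\[
R_M(x)\le e^{2t}R_{M'}(x') .
\]
\end{lem}

\begin{proof}
Take a geodesic of length $t$ from $x\in M$ to $x'\in M'$. It is normal to both slices and has no focal points in its interior. Near this geodesic, let $M'_s$ be the past parallel of $M'$ at distance $s$. By maximality, the future parallel of $M$ at distance $t-s$ touches $M'_s$ from the future. So the principal curvatures of $M'_s$ stay bounded above as $s\to t$. Hence $x$ is not focal for $M'$, and $M$ touches $M'_t$ from the future.

As long as $M'_s$ is admissible on the geodesic, \eqref{mono} gives
\[
R(s)\le \bigl(J(0)/J(s)\bigr)^{2/n}R(0)\le0 .
\]
Then $F\ge n(n-1)/2$, so admissibility persists up to $s=t$. By \eqref{Hn} we have $J(s)\le e^{-ns}J(0)$, whence $R(t)\le e^{2t}R(0)$. Lemma~\ref{touch} completes the proof.
\end{proof}

\begin{lem}\label{signs}
We always have $c^*\ge0$. If $Y>0$, then $c^*>0$. If $Y\le0$, then for every $T$ there is a slice in $\{\tau>T\}$ with $R\le0$.
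\end{lem}

\begin{proof}
On the slices $S_t$ of Lemma~\ref{infinity} we have $e^{2t}R\to R_\gamma$ uniformly. This proves the first two claims. If $R_\gamma\le0$, then $J^{2/n}R$ has a non-positive limit and is non-decreasing for large $t$ by \eqref{mono}. So $R\le0$ on $S_t$ for large $t$.
\end{proof}

\section{Lower order estimates}

We first show that hypersurfaces with $R$ bounded below cannot approach a part of the edge of a wedge without approaching all of it.

\begin{lem}\label{wedge}
Let $a\ne b$ be points of $\R^n$ and
\[
\Pi=\{(y,r):|y-a|=|y-b|=r\}.
\]
Let $M_j$ be spacelike graphs in the half-space \eqref{half} of functions $u_j\in C^\infty(\R^n)$ with
\[
u_j(y)>\max(|y-a|,|y-b|),\qquad R_{M_j}\ge-A .
\]
Suppose that $u_j\to u$ locally uniformly. If the graph of $u$ meets $\Pi$, then it contains $\Pi$.
\end{lem}

\begin{proof}
Let $E$ be the intersection of the graph of $u$ with $\Pi$, and assume $\emptyset\ne E\ne\Pi$. Since $\Pi$ is connected, there is a small smooth open ball in $\Pi\setminus E$ with a point of $E$ on its boundary.

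After an isometry of $\dS$, this point is $e_{n+1}$, and $a,b$ are the null rays through $e_0\pm e_1$. Near $e_{n+1}$ we use the projective coordinates
\[
t=X^0/X^{n+1},\qquad x_i=X^i/X^{n+1},\qquad x'=(x_2,\dots,x_n).
\]
In these coordinates geodesics are straight lines, and $\bar g$ is the Minkowski metric at the origin. Moreover,
\[
\Pi=\{t=x_1=0\},\qquad M_j\subset\{t>|x_1|\}.
\]
After a rotation in $x'$, the set $E$ is disjoint from $\{x_2>C|x'|^2\}$ for some $C\ge1$.

Put $K=2C(n-1)+1$ and, for small $\beta>0$,
\[
Q(x')=\tfrac12\beta^2+x_2+Kx_2^2-2C|x'|^2 .
\]
The Hessian of $Q$ does not depend on $\beta$, and $\Delta Q=2$. We have $Q\le2\beta$ for $|x'|\le\beta$. If $|x'|=\beta$ and $x_2\le C\beta^2$, then
\[
Q\le\tfrac12\beta^2-C\beta^2+KC^2\beta^4<0 .
\]
Thus the compact set $\{|x'|=\beta,\ Q\ge0\}\subset\Pi$ is disjoint from the graph of $u$. We can therefore choose $0<\e\le\beta^2$ such that, for large $j$, the hypersurface $M_j$ has no point with $|t|\le\e$, $|x_1|\le\e$, $|x'|=\beta$ and $Q\ge0$.

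On the box $\mathcal C=\{|t|\le\e,\ |x_1|\le\e,\ |x'|\le\beta\}$ consider
\[
P(x)=\frac{x_1^2}{4\e}+\frac\e{8\beta}\,Q(x')\le\frac\e2 .
\]
We claim that $t>P$ on $M_j\cap\partial\mathcal C$. If $|t|=\e$ or $|x_1|=\e$, then $t\ge\e$. If $|x'|=\beta$, then $Q<0$, and so $P\le|x_1|<t$. This proves the claim.

On the other hand, $P(0)>0$, and $M_j$ has points converging to the origin. So for large $j$ the function $t-P$ attains its minimum over the compact set $M_j\cap\mathcal C$ in the interior of $\mathcal C$. At this point $M_j$ touches a graph $\Sigma=\{t=P+\mathrm{const}\}$ from the future.

We compute the curvature of $\Sigma$ there. In $\mathcal C$ we have $|P_1|\le\frac12$ and $D_{x'}P=O(\beta)$. Hence $\Sigma$ is spacelike, with
\[
g_{ij}=\delta_{ij}-P_1^2\delta_{1i}\delta_{1j}+O(\beta).
\]
Because the coordinates are projective,
\[
h_{ij}=\mu P_{ij},\qquad \mu=-\spd{\partial_t}\nu\ge1-O(\beta).
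\]
The entry $P_{11}=1/(2\e)$ dominates, so $H>0$. The square of this entry does not occur in $F$. Summing over $k,l\ge2$, we find
\[
F=\frac{\mu^2}{16\beta}\,(g^{11}g^{kl}-g^{1k}g^{1l})\,Q_{kl}+O(\e^2\beta^{-2})\ge\frac1{16\beta}
\]
for small $\beta$. By Lemma~\ref{touch}, $M_j$ has a point with $R\le n(n-1)-1/(8\beta)$. For small $\beta$ this contradicts $R\ge-A$.
\end{proof}

\begin{thm}\label{height}
For every $A$ there is $\delta=\delta(N,A)>0$ such that every slice with $R\ge-A$ lies in $\{\tau\ge\delta\}$.
\end{thm}

\begin{proof}
Otherwise there are slices $M_j$ with $R\ge-A$ and points $X_j\in\tilde M_j$ with $\tau(X_j)\to0$. Let $Z_j$ be a foot point of $X_j$. Let $W_j$ be the point at distance $1$ from $Z_j$ on the ray through $X_j$, so that $\tau(W_j)=1$. After applying deck transformations and passing to a subsequence, $W_j\to W\in\tilde N$.

Fix a chart containing $W$. In it the points $Z_j$ stay in a compact subset of the half-space, so we may assume $Z_j\to Z$. Then $d(Z,W)=1=\tau(W)$, which means that $Z$ is a foot point of $W$. Also $X_j\to Z$. By Lemma~\ref{tau}, the ball $Z$ has two ideal points $a\ne b$.

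Let $p$ be any point of the ball $Z$. For large $j$ the chart of $p$ contains $X_j$, and $a,b\in\Lambda_p$ by Lemma~\ref{chart}. Let $u_j$ be the functions \eqref{graph} that describe $\tilde M_j$. A subsequence converges locally uniformly to a function $u\ge\rho_p$ whose graph contains $Z\in\Pi$. By Lemma~\ref{wedge},
\[
\rho_p(y)\le u(y)=|y-a|\qquad\text{whenever }|y-a|=|y-b| .
\]
Letting $y\to\infty$ in all directions of this hyperplane, we see that $\Lambda_p$ lies on the line through $a$ and $b$. In invariant terms, $\Lambda_p$ lies on the circle through $a$, $b$ and $\dev(p)$.

Now choose a second point $p'$ of the ball $Z$ such that $\dev(p')$ is not on this circle. Then $\Lambda_{p'}$ lies on a different circle through $a$ and $b$, so $\Lambda_p\cap\Lambda_{p'}=\{a,b\}$. As $n\ge3$, the complement of $\Lambda_p\cup\Lambda_{p'}$ is connected. The sections $s_p$ and $s_{p'}$ agree on $\dev(Z)$, and hence on all of this complement. Together they define a section over $\Sp^n\setminus\{a,b\}$. By Lemma~\ref{section}, $S$ is elementary, a contradiction.
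\end{proof}

\begin{cor}\label{cstar}
We have $c^*<n(n-1)$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{height} for $A=0$ with \eqref{taumin}.
\end{proof}

In the rest of this section we assume $Y>0$. By the theorem of Schoen and Yau \cite{SY}, the developing map of a closed conformally flat manifold of positive scalar curvature is injective. We may thus write
\[
\tilde S=\Omega=\Sp^n\setminus\Lambda,\qquad \tilde N=\{X\in\dS:\bar B_X\subset\Omega\},
\]
where $\Lambda$ has at least three points. For $e\in\dS$ let
\[
\iota_eX=X-2\spd Xe\,e .
\]
This isometry preserves the time orientation and acts on balls by the inversion in $\partial B_e$.

\begin{lem}\label{reflect}
Let $M$ be a slice of constant scalar curvature, $e\in\tilde N$ and $X\in\tilde M$.
\begin{enumerate}
\item[(i)] If $\spd Xe>0$, then $\iota_eX\notin I^+(\tilde M)$.
\item[(ii)] If $\spd Xe=0$, then $\spd{\nu(X)}e<0$.
\end{enumerate}
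\end{lem}

\begin{proof}
Call $e$ \emph{good} if (i) holds for all $X$. Since $I^+(\tilde M)$ is open, the good points form a closed subset of the connected manifold $\tilde N$. We show that this subset is open and not empty.

Choose a round metric on $\Sp^n$ in which $B_e$ is a hemisphere, and let $\omega\mapsto\bar\omega$ be the reflection in its boundary. Describe round balls by their centre $\omega$ and their radius $\vartheta$. Then $\bar g=\sin^{-2}\vartheta\,(|d\omega|^2-d\vartheta^2)$, and $\vartheta$ decreases to the future. The hypersurface $\tilde M$ is the graph of a smooth function $\vartheta_M$ on $\Omega$ with $0<\vartheta_M<\dist(\cdot,\Lambda)$. We extend it continuously by $0$ on $\Lambda$. Now $e$ is good if and only if
\[
w(\omega):=\vartheta_M(\omega)-\vartheta_M(\bar\omega)\ge0\qquad\text{on }B_e .
\]

Suppose that $e$ is good. We have $w>0$ at the points with $\bar\omega\in\Lambda$, and such points exist. Elsewhere $w$ is the difference of two admissible solutions of the same equation. Near a point where $w$ and $Dw$ vanish, it therefore solves a linear elliptic equation. The strong maximum principle and Hopf's lemma show that $w>0$ in $B_e$ and that the inner normal derivative of $w$ is positive on $\partial B_e$. The latter statement is (ii).

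If we vary $e$ and the round metric slightly, then $w$ changes little in $C^0(\bar B_e)$, and little in $C^1$ near $\partial B_e$. So the good points form an open set.

To find a good point, choose stereographic coordinates with $\infty\in\Lambda$ and $0\in\Omega$. The points of $\tilde N$ are now Euclidean balls, with centre $y$ and radius $r$. The hypersurface $\tilde M$ is a graph $r=u(y)$ over $\Omega$ with $|Du|<1$. Extended by $0$, the function $u$ is $1$-Lipschitz on $\R^n$, and $I^+(\tilde M)=\{r<u(y)\}$.

Let $e=(0,\lambda)$ with $\lambda$ small. For $X=(y,u(y))$, the condition $\spd Xe>0$ means $|y|^2-u(y)^2<\lambda^2$. These sets increase with $\lambda$, and they are precompact in $\Omega$ by the description above. If $|y|\le u(y)$, then the closure of the ball $\iota_eX$ contains $\infty$, so $\iota_eX\notin\tilde N$. Otherwise $|y|\ge u(0)/2$, and
\[
\iota_eX=(ky,ku(y)),\qquad k=\frac{\lambda^2}{|y|^2-u(y)^2}>1 .
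\]
Since $|Du|$ is bounded away from $1$ on compact subsets of $\Omega$, there are positive constants $c_1,c_2$, independent of $y$ and of small $\lambda$, such that
\begin{align*}
u(ky)&\le u(y)+(k-1)|y|-c_1\min(k-1,1),\\
(k-1)\bigl(|y|-u(y)\bigr)&=\frac{k-1}k\,\frac{\lambda^2}{|y|+u(y)}\le c_2\lambda^2\min(k-1,1).
\end{align*}
If $c_2\lambda^2\le c_1$, it follows that $u(ky)\le ku(y)$. Thus $e$ is good.
\end{proof}

\begin{prop}\label{upper}
For every $c_0>0$, the slices of constant scalar curvature $\ge c_0$ lie in a fixed compact subset of $N$.
\end{prop}

\begin{proof}
By Theorem~\ref{height} and \eqref{taumin}, the minimum of $\tau$ on such a slice lies in a fixed compact subinterval of $(0,\infty)$. Suppose that $\max\tau\to\infty$ along a sequence $M_j$.

After passing to a subsequence, we can lift the minimum points to points $X_j'\to X'\in\tilde N$. By Lemmata \ref{infinity} and \ref{tau}, we can lift the maximum points to balls $X_j$ that shrink to a point $p\in\Omega$. Pick $p'\in B_{X'}\setminus\{p\}$. In stereographic coordinates with $p'=\infty$, let $B_e$ be a small ball centred at $p$.

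Then $e\in\tilde N$, and $\iota_e$ maps $p$ to $p'$. For large $j$ we have $\spd{X_j}e>1$, and the closure of the ball $\iota_eX_j$ lies in $B_{X_j'}$. Hence $\iota_eX_j\in I^+(X'_j)$, contrary to Lemma~\ref{reflect}(i).
\end{proof}

\begin{prop}\label{gradient}
The slices of constant scalar curvature are uniformly spacelike on every compact subset of $N$.
\end{prop}

\begin{proof}
Let $X$ vary in a compact subset of $\tilde N$, and let $v$ be a continuous future directed unit timelike vector field. For a unit vector $\theta\perp X,v$ put $e=\sinh\alpha\,v+\cosh\alpha\,\theta$. As $\alpha\to\infty$, the ball $B_e$ shrinks to $[v+\theta]\in\partial B_X\subset\Omega$. We can thus fix $\alpha$ such that $e\in\tilde N$ for all $X$ and $\theta$.

If $X\in\tilde M$, write $\nu=\cosh\beta\,v+\sinh\beta\,\theta$ with $\beta\ge0$. Lemma~\ref{reflect}(ii) gives $\sinh(\beta-\alpha)<0$, so $\beta<\alpha$.
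\end{proof}

\section{Curvature estimates}

In this section $Y$ is arbitrary unless stated otherwise.

\begin{lem}\label{convex}
Near every compact subset of $N$ there is a smooth function $\chi$ with positive definite Hessian. For every $\delta>0$ there is a slice in $\{\tau<\delta\}$ with $h>0$.
\end{lem}

\begin{proof}
Let $\chi_0=1/\sinh\tau$. At each point $x$ this function is touched from below by $\chi_x=1/\sinh\tau^+$. The gradient of $\chi_x$ is future directed timelike, and
\[
\bar\nabla^2\chi_x=\chi_x\bigl(\bar g+2\coth^2\tau^+\,d\tau^+\otimes d\tau^+\bigr)>0 .
\]
On a small coordinate ball about $x$, subtract from $\chi_x$ a small multiple of $|\cdot-x|^2$ and add a still smaller positive constant. The resulting function $\tilde\chi_x$ keeps these two properties. It exceeds $\chi_0$ at $x$, and it is smaller than $\chi_0$ near the boundary of the ball.

Cover the given compact set by finitely many of the sets $\{\tilde\chi_x>\chi_0\}$. Let $\chi$ be a regularized maximum of the corresponding functions, see \cite[Chapter~I, 5.E]{De}. It is smooth near the compact set and as close to $\chi_0$ as we like. Its gradient is a convex combination of the gradients of the $\tilde\chi_x$, and its Hessian is at least the same combination of their Hessians.

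For the second claim, apply this to $\{\delta/4\le\tau\le\delta\}$ and take the level $\chi=1/\sinh(\delta/2)$.
\end{proof}

The next proposition is the stationary case of the curvature estimate in \cite[Section~5]{En}, see also \cite{Ur}. In constant curvature the proof is short.

\begin{prop}\label{C2}
Consider uniformly spacelike slices in a fixed compact subset of $N$, each with constant $F\in(0,F_0]$. Their principal curvatures are uniformly bounded.
\end{prop}

\begin{proof}
Let $\ka_1$ be the largest principal curvature. Then $|\ka_i|\le H$ and $\ka_1\le H\le n\ka_1$, so it suffices to bound $\ka_1$. At a maximum of $\log\ka_1+\lambda\chi$ choose normal coordinates that diagonalize $h$. As usual we may replace $\ka_1$ by $h_{11}/g_{11}$, and we may assume $\ka_1\ge1$.

Differentiate the equation $F=\mathrm{const}$ twice and use the equations of Gau{\ss} and Codazzi. This gives
\begin{align*}
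F^{ij}h_{11;ij}&=\sum_{i\ne j}\bigl(h_{ij;1}^2-h_{ii;1}h_{jj;1}\bigr)+\sum_iF_i(\ka_1-\ka_i)(1-\ka_1\ka_i)\\
&\ge2\sum_{i>1}h_{11;i}^2+\ka_1\sum_iF_i\ka_i^2-4F_0\ka_1^2 .
\end{align*}
Here we used $\sum_{i\ne j}h_{ii;1}h_{jj;1}\le0$, which follows from $\sum F_ih_{ii;1}=0$ and the concavity of $F^{1/2}$.

We also have $F^{ij}\chi_{ij}\ge c_1H-C$ with $c_1>0$, and $h_{11;i}=-\lambda\ka_1\chi_i$ at the maximum. Fix $\lambda$ with $\lambda c_1\ge4F_0+1$. Then
\begin{equation}\label{max}
0\ge2\lambda^2\ka_1\sum_{i>1}\chi_i^2-\lambda^2\sum_iF_i\chi_i^2+\sum_iF_i\ka_i^2+\ka_1-C .
\end{equation}
Let $C_1>0$ be a bound for $\lambda|D\chi|$, and assume $\ka_1\ge2C_1$.

\emph{Case 1: $H\ge\frac32\ka_1$.} Then $F_1\ka_1^2\ge\frac12\ka_1^3$, while the negative terms in \eqref{max} are $O(\ka_1)$. So $\ka_1$ is bounded.

\emph{Case 2: $H<\frac32\ka_1$.} If $|\ka_i|\ge C_1$, then $\lambda^2F_i\chi_i^2\le F_i\ka_i^2$. If $|\ka_i|<C_1$, then $i>1$ and $F_i\le2\ka_1$. Thus the first three terms of \eqref{max} have a non-negative sum, and $\ka_1\le C$.
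\end{proof}

\begin{cor}\label{compact}
Let $Y>0$. The slices that lie in a given compact subset of $N$ and have constant scalar curvature in a given compact interval form a compact set in the $C^\infty$ topology.
\end{cor}

\begin{proof}
By Corollary~\ref{cstar}, $F$ is bounded below by a positive constant. Propositions \ref{gradient} and \ref{C2} show that the graphs are uniformly spacelike and bounded in $C^2$, with principal curvatures in a compact subset of $\Gamma_2$. The estimates of Evans--Krylov and Schauder now apply.
\end{proof}

\section{Existence of a solution}

We use the existence theorem of Gerhardt \cite{Ge} and Enz \cite[Theorem 0.2]{En}. With our time orientation and \eqref{gauss}, it contains the following statement.

\begin{thm}[Gerhardt, Enz]\label{GE}
Let $M_-\subset I^-(M_+)$ be slices, and suppose that the closed region between them carries a $C^2$ function with positive definite Hessian. Let $f<n(n-1)$ be a smooth function. If $M_-$ is admissible with $R\le f$, and $R\ge f$ on $M_+$, then this region contains an admissible slice with $R=f$.
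\end{thm}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Corollary~\ref{cstar} we have $f<n(n-1)$. By the definition of $c^*$ there is a slice $M_+$ with $R>\sup f$. Choose $A$ with $f\ge-A$, and let $\delta$ be the constant of Theorem~\ref{height}. Then $M_+\subset\{\tau\ge\delta\}$.

Lemma~\ref{convex} provides a slice $M_-\subset\{\tau<\delta/2\}$ with $h>0$, and so with $R<n(n-1)$. We can increase $f$ in $\{\tau<\delta\}$ to a smooth function $\tilde f<n(n-1)$ with $\tilde f\ge R$ on $M_-$. Theorem~\ref{GE} and Lemma~\ref{convex} then give a slice with $R=\tilde f\ge-A$. By Theorem~\ref{height} this slice lies in $\{\tau\ge\delta\}$, where $\tilde f=f$.
\end{proof}

\begin{lem}\label{invertible}
On a slice with $R\le0$, the operator $L$ of \eqref{lin} is an isomorphism $C^{2,\alpha}\to C^{0,\alpha}$, and $L^{-1}1>0$.
\end{lem}

\begin{proof}
The slice $M$ is admissible, so $L$ is elliptic, and $q\ge0$ by \eqref{newton}. By the strong maximum principle and the Fredholm alternative, it suffices to exclude $q\equiv0$.

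If $q\equiv0$, then $R=0$ and $D=0$, so $h=g$. The past parallels of $M$ then also have $h=g$. They are slices with $R=0$ for as long as the normal geodesics exist. By Theorem~\ref{height} they stay in a compact set. Hence these geodesics are past complete, which contradicts $\tau<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) Since $c^*\ge0$, Theorem~\ref{T3} gives a slice $M_c$ with $R=c$ for every $c<0$. Suppose there were two. One of them would meet the future of the other, and Lemma~\ref{schwarz} would give $c\le e^{2t}c$ with $t>0$, which is false.

By uniqueness, Lemma~\ref{invertible} and the implicit function theorem, $M_c$ depends smoothly on $c$. Its normal velocity is $L^{-1}1>0$. So the slices $M_c$ foliate an open set $N_-$. By \eqref{taumax},
\[
\sinh^2\tau\le n(n-1)/|c|\qquad\text{on }M_c .
\]
Thus $M_c$ tends to the initial singularity as $c\to-\infty$, and $N_-=\bigcup_{c<0}I^-(M_c)$.

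(ii) Let $Y\le0$ and $T>0$. Lemma~\ref{signs} gives a slice in $\{\tau>T\}$ with $R\le0$. Moving it slightly with normal velocity $-L^{-1}1$, we obtain a slice $M'\subset\{\tau>T\}$ with $R<0$. For $\max_{M'}R<c<0$, Lemma~\ref{schwarz} shows that $M'$ does not meet $I^+(M_c)$. Hence $\{\tau\le T\}\subset I^-(M_c)$. As $T$ was arbitrary, $N_-=N$.

Any slice now touches some leaf $M_c$ from the future, so it has a point with $R<0$ by Lemma~\ref{touch}. Together with Lemma~\ref{signs}, this gives $c^*=0$.

(iii) Let $Y>0$. Then $c^*>0$, and Theorem~\ref{T3} gives a slice $M_0$ with $R=0$. By Lemma~\ref{invertible}, it belongs to a smooth family of slices with $R=c$, for $|c|$ small, whose normal velocity is positive. For $c<0$ these are the slices $M_c$. Therefore $M_0=\lim_{c\uparrow0}M_c$. This proves that $M_0$ is unique and that $N_-=I^-(M_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
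Lemma~\ref{signs} and Corollary~\ref{cstar} give $0<c^*<n(n-1)$. The compactness statement follows from Proposition~\ref{upper} and Corollary~\ref{compact}. There is no solution for $c>c^*$, and there is one for every $c<c^*$ by Theorem~\ref{T3}. Letting $c\uparrow c^*$, we obtain a slice $M^*$ with $R=c^*$.

To find two solutions we use the degree of Y.~Y.~Li \cite{Li} for nonlinear elliptic operators of second order. Let $\mathcal A\subset C^{4,\alpha}(S)$ be the open set of functions whose graph is spacelike and admissible. The operator $u\mapsto R(u)$ is elliptic on $\mathcal A$, and solutions of $R(u)=c$ are smooth.

Let $\mathcal U\subset\mathcal A$ be open and let $I$ be a compact interval such that
\begin{equation}\label{solset}
\{(c,u)\in I\times\mathcal U:R(u)=c\}\quad\text{is compact.}
\end{equation}
Then an integer $\deg(R-c,\mathcal U)$ is defined, by restriction to a small neighbourhood of the solutions, and it does not depend on $c\in I$. It depends on $\mathcal U$ only through the set of solutions in $\mathcal U$. It is $0$ if there is no solution, and $\pm1$ if there is exactly one and its linearization is invertible.

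Fix $c\in(0,c^*)$. Condition \eqref{solset} holds for $\mathcal U=\mathcal A$ and $I=[c,c^*+1]$. There is no solution at the right end of $I$, so
\begin{equation}\label{deg0}
\deg(R-c,\mathcal A)=0 .
\end{equation}

Next let $\mathcal U$ consist of the elements of $\mathcal A$ whose graph lies in $I^-(M^*)$, and let $I=[-1,c]$. By Theorem~\ref{height}, the solutions in $I\times\mathcal U$ lie in a fixed compact subset of $N$. By Lemma~\ref{touch}, a slice of constant scalar curvature less than $c^*$ cannot touch $M^*$ from the past. Hence \eqref{solset} follows from Corollary~\ref{compact}.

For the value $-1$ the only solution is $M_{-1}$, and its linearization is invertible. It does not meet $I^+(M^*)$ by Lemma~\ref{schwarz}, and it does not touch $M^*$, so it lies in $I^-(M^*)$. Consequently
\begin{equation}\label{deg1}
\deg(R-c,\mathcal U)=\pm1 .
\end{equation}
By \eqref{deg1} there is a slice with $R=c$ in $I^-(M^*)$. Comparing with \eqref{deg0}, we see that there is a second one, which is not contained in $I^-(M^*)$.
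\end{proof}

\end{document}
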